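\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Level sets of points from three monomials]{Level sets of points without
the Weak Lefschetz Property, from three monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.\ Migliore constructed reduced, level sets of points in $\PP^3$ none of whose
Artinian reductions has the Weak Lefschetz Property. His sets have socle type 4
and any socle degree $d\geq 5$, or socle type 3 and any odd $d\geq 7$ or even
$d\geq 12$. We prove this theorem with a single explicit construction, in which
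the points are indexed by the divisors of three or four monomials. The proof
counts these divisors in two consecutive degrees. It works over any infinite
field and uses no liaison, free resolutions or general choices. It also gives
socle type 3 for $d=5,8,10$, and every socle type from 4 to $d+2$ for $d\geq 5$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Throughout, $K$ is an infinite field of any characteristic, $R:=K[w,x,y,z]$ and
$S:=K[x,y,z]$. A finite set $Z\subset\PP^3$ of $K$-rational points has Hilbert
function $h_Z(j)=\dim (R/I_Z)_j$, and its {\em $h$-vector} is
\[
\Delta h_Z(j)=h_Z(j)-h_Z(j-1).
\]
An {\em Artinian reduction} of $Z$ is an algebra $A=R/(I_Z+(L))$, where $L$ is a
linear form vanishing at no point of $Z$. We call $A$, and also $Z$, {\em level}
of {\em socle type} $t$ and {\em socle degree} $d$ if the socle of $A$ is
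$t$-dimensional and lies in degree $d$.

The {\em Weak Lefschetz Property} (WLP) for $A$ asks that multiplication by a
general linear form, from $A_j$ to $A_{j+1}$, be injective or surjective for each
$j$. As in \cite{Mi}, the {\em Strong Lefschetz Property} (SLP) asks the same of
a general form of each degree.

Zanello \cite{Za} discovered that Artinian level algebras in three variables can
lack the WLP, even in socle type 3. Migliore \cite{Mi} then showed that the
failure can occur for all the Artinian reductions of a reduced set of points at
once. His main theorem, \cite[Theorems 3.1--3.3]{Mi}, provides such level sets
for
\begin{itemize}
\item $t=4$ and every $d\geq 5$;
\item $t=3$ and every odd $d\geq 7$;
\item $t=3$ and every even $d\geq 12$.
\end{itemize}
All three parts rely on basic double G-linkage, and each has its own
construction. The first uses cones over liftings of monomial ideals in two
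variables. The second uses linkage of general complete intersections and Anick's
theorem on ideals of general forms. The third uses stick figures and
arithmetically Gorenstein sets of points, in three cases according to $d/2$
modulo 3.

Boij and Zanello \cite{BZ} later obtained socle type 2 in characteristic zero,
for odd $d\geq 9$ and even $d\geq 12$, from a determinantal construction and a
resolution found by computer. Monomial level algebras without the WLP are known
for every type $t\geq 3$ \cite{BMMNZ}, and they lift to level sets of points.
This does not by itself prove Migliore's theorem, since it controls only one
Artinian reduction. Indeed, Cook and Nagel \cite{CN} showed that
$S/(x^3,y^3,z^3,xyz)$, which is level of type 3 and lacks the WLP, lifts in
characteristic zero to a set of points whose general reduction has the WLP.
Grate and Schenck \cite{GS} give further geometric obstructions, for sets that
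are typically not level.

We show that well-chosen monomials do prove the whole theorem, and a little more.
Theorem \ref{main} covers
\[
d\geq 5,\qquad 3\leq t\leq d+2,\qquad (d,t)\neq(6,3),
\]
a range that contains the three listed above.

Here is the idea for $t=3$. Put $a=\lfloor d/2\rfloor$ and $b=d-1-a$, and let $Z$
consist of one point of a grid for each monomial dividing one of
\[
x^ay^bz,\qquad x^{a+2}y^{b-1},\qquad x^{b-1}y^{a+2}.
\]
All three have degree $d$, so $Z$ is level of type 3. The divisors not involving
$z$ give a plane subset $Y\subset Z$, and a count of divisors yields
\begin{equation}\label{table}
\begin{array}{l|cc}
\deg & a+1 & a+2\\ \hline
\text{divisors without $z$ } (\Delta h_Y) & a+2 & a+3\\
\text{divisors with $z$} & b+1 & b\\ \hline
\Delta h_Z & d+2 & d+2
\end{array}
\end{equation}
By the last row, the WLP would require a surjection between these two degrees.
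Every Artinian reduction of $Z$ maps onto one of $Y$, where the first row rules
out a surjection.

Several ingredients come from earlier work. The lifting of monomial ideals is due
to Hartshorne \cite{Ha} and to Geramita, Gregory and Roberts \cite{GGR}. The idea
of balancing a growing plane piece against a shrinking one appears in
\cite[Proposition 8]{Za} for inverse systems, and throughout \cite{Mi} for
points. The closest predecessor of our configuration is the one in
\cite[Theorem 3.1]{Mi}. What is new is that we do not ask $Y$ to be level. This
is what allows monomials to reach type 3, for both parities of $d$ (see Remark
\ref{why}).

Sections \ref{tools} and \ref{small} contain the complete proof. In Sections
\ref{nonuni} and \ref{further} the same tools give the other three existence
results announced in \cite{Mi}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The tools}\label{tools}

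We first recall why the numerical invariants of $A=R/(I_Z+(L))$ do not depend on
$L$. The exact sequence
\[
0\to (R/I_Z)(-1)\stackrel{\times L}{\longrightarrow} R/I_Z\to A\to 0
\]
gives $\dim A_j=\Delta h_Z(j)$. Hence $\dim_K A=|Z|$, since $h_Z(j)=|Z|$ for
large $j$. Applying $\Hom_R(K,-)$ to the same sequence gives
$\soc A\cong \Ext^1_R(K,R/I_Z)(-1)$. So levelness, socle type and socle degree
can be checked on any one reduction.

Fix distinct elements $c_0,c_1,c_2,\dots$ of $K$. By an {\em order ideal} we mean
a finite, non-empty set $D$ of monomials of $S$ that is closed under taking
divisors. The order ideal {\em generated} by a list of monomials is the set of
all their divisors. To $D$ we attach the reduced set of points
\[
Z(D):=\{\,[1:c_i:c_j:c_k]\ :\ x^iy^jz^k\in D\,\}\subset\PP^3 .
\]
The following fact is classical; we include its proof.

\begin{proposition}[\cite{Ha}, \cite{GGR}]\label{lift}
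For any order ideal $D$, the value $\Delta h_{Z(D)}(j)$ is the number of
monomials of degree $j$ in $D$. If $D$ is generated by $t$ distinct monomials of
degree $d$, then $Z(D)$ is level of socle type $t$ and socle degree $d$.
\end{proposition}

\begin{proof}
Let $J\subset S$ be the ideal spanned by the monomials outside $D$. If
$x^py^qz^r\notin D$, then every $x^iy^jz^k\in D$ has $i<p$, $j<q$ or $k<r$. Hence
\[
\prod_{0\leq i<p}(x-c_iw)\prod_{0\leq j<q}(y-c_jw)\prod_{0\leq k<r}(z-c_kw)
\]
vanishes on $Z(D)$. This form is congruent to $x^py^qz^r$ modulo $w$, so there is
a surjection
\begin{equation}\label{iso}
S/J\longrightarrow R/(I_{Z(D)}+(w)).
\end{equation}
Both sides have dimension $|D|$, so it is an isomorphism. Finally, $D$ is a basis
of $S/J$, and the elements of $D$ that are maximal under divisibility form a
basis of its socle.
\end{proof}

Our second tool is the familiar fact that surjectivity passes to quotients. It
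takes the place of the criterion \cite[Proposition 2.3]{Mi} and the base point
arguments used with it there. Related dimension counts, for a fixed Artinian
algebra, appear in \cite{Za} and \cite{CN2}.

\begin{proposition}\label{subset}
Let $Y\subset Z\subset\PP^3$ be finite sets of points, and suppose that
$\Delta h_Y(i)<\Delta h_Y(j)$ for some $i<j$. Then for every Artinian reduction
$A$ of $Z$ and every form $F$ of degree $j-i$, the map $\times F:A_i\to A_j$ is
not surjective.
\end{proposition}

\begin{proof}
Write $A=R/(I_Z+(L))$. Then $B=R/(I_Y+(L))$ is an Artinian reduction of $Y$ and a
quotient of $A$. If $FA_i=A_j$ then $FB_i=B_j$, contradicting
$\dim B_i<\dim B_j$.
\end{proof}

When $Z=Z(D)$, we always take $Y=Z(D\cap K[x,y])$ and call it the {\em base} of
$Z$. By Proposition \ref{lift}, $\Delta h_Y$ counts the monomials of $D$ that do
not involve $z$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

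\section{Small socle type}\label{small}

\begin{theorem}\label{main}
Let $d\geq 5$ and $3\leq t\leq d+2$, with $(d,t)\neq(6,3)$. Then there is a
reduced set of points $Z\subset\PP^3$ all of whose Artinian reductions are level
of socle degree $d$ and socle type $t$, and none of which has the Weak Lefschetz
Property.
\end{theorem}

\begin{proof}
Put $a=\lfloor d/2\rfloor$ and $b=d-1-a$, so that $b\geq 2$ and $a\in\{b,b+1\}$.
Let $D$ be the order ideal generated by
\[
x^ay^bz,\qquad x^{a+2}y^{b-1},\qquad x^{b-1}y^{a+2}
\]
and by any $t-3$ of the other $d-1$ monomials of degree $d$ in $x,y$, including
$x^3y^3$ if $d=6$. By Proposition \ref{lift}, $Z=Z(D)$ is level of socle type $t$
and socle degree $d$. Let $Y$ be its base. We verify the table \eqref{table}.

First, $D$ contains every $x^iy^j$ with $i+j=a+2$. If $j<b$ or $i<b$, this
monomial divides the second or the third generator, respectively. Otherwise
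$2b\leq a+2$, which forces $d\in\{5,6,8\}$. For $d=5$ or $8$ we have $2b=a+2$, so
the monomial is $x^by^b$ and divides the first generator. For $d=6$ it is
$x^2y^3$ or $x^3y^2$, and divides $x^3y^3$. Thus $D$ contains all monomials in
$x,y$ of degree at most $a+2$, and
\[
\Delta h_Y(a+1)=a+2,\qquad \Delta h_Y(a+2)=a+3.
\]

Next, the elements of $D$ involving $z$ are the $x^iy^jz$ with $0\leq i\leq a$
and $0\leq j\leq b$. In degree $a+1$ these are the $b+1$ monomials $x^{a-j}y^jz$
with $0\leq j\leq b$. In degree $a+2$ they are the $b$ monomials $x^{a+1-j}y^jz$
with $1\leq j\leq b$. Adding, we get
\[
\Delta h_Z(a+1)=\Delta h_Z(a+2)=a+b+3=d+2.
\]

Let $A$ be any Artinian reduction of $Z$. By Proposition \ref{subset}, no linear
form maps $A_{a+1}$ onto $A_{a+2}$. These two spaces have the same dimension, so
$A$ does not have the WLP.
\end{proof}

\begin{example}\label{26}
For $d=5$ and $t=3$ the generators are $x^2y^2z$, $x^4y$ and $xy^4$. The dots
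below are the 17 points of the base. Each solid dot has one more point of $Z$
above it.
\[
\begin{array}{ccccc}
\circ&\circ\\
\circ&\circ\\
\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet&\circ&\circ\\
\bullet&\bullet&\bullet&\circ&\circ
\end{array}
\hspace{1.5cm}
\begin{array}{l|cccccc}
\deg & 0&1&2&3&4&5\\ \hline
\Delta h_Y & 1&2&3&4&5&2\\
\text{with $z$} & &1&2&3&2&1\\ \hline
\Delta h_Z & 1&3&5&7&7&3
\end{array}
\]
Every Artinian reduction of these 26 points fails the WLP from degree 3 to
degree 4. \qed
\end{example}

\begin{remark}\label{why}
In \cite{Mi}, levelness of a union is deduced from levelness of both of its
pieces. If we required our base $Y$ to be level, then $x^ay^b$ would have to
divide a generator of degree $d$ in $x,y$, namely $x^{a+1}y^b$ or $x^ay^{b+1}$.
Two further generators would be needed to put $x^{a+2}$ and $y^{a+2}$ in $D$, so
the type of $Z$ would be at least 4. For $t=3$ our base is not level, as its
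monomial reduction has the socle element $x^ay^b$ in degree $d-1$. This does no
harm, because in the monomial reduction of $Z$ that element is not annihilated by
$z$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Non-unimodality}\label{nonuni}

A short proof of Migliore's non-unimodality theorem was already given by Boij and
Zanello \cite[Section 5]{BZ}. We recall their example, which needs only
Proposition \ref{lift}.

\begin{example}[Boij--Zanello]
Let $D$ be generated by $x^3y^3z^6$ and the 36 monomials of degree 12 that are
not divisible by $z^3$. Then $Z=Z(D)$ is level. In degree $j$, for
$2\leq j\leq 12$, the set $D$ has $3j$ elements not divisible by $z^3$. Its other
elements are the products of $z^3$ with the divisors of $x^3y^3z^3$. So the
$h$-vector ends as follows.
\[
\begin{array}{l|cccc}
\deg & 9&10&11&12\\ \hline
\text{not divisible by $z^3$} & 27&30&33&36\\
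\text{divisible by $z^3$} & 10&6&3&1\\ \hline
\Delta h_Z & 37&36&36&37
\end{array}
\]
It decreases and then increases again. \qed
\end{example}

This example proves:

\begin{theorem}[{\cite[Theorem 4.3]{Mi}}]
The $h$-vector of a reduced, level set of points in $\PP^3$ need not be unimodal.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further unusual behavior}\label{further}

The example separating the WLP from the SLP in \cite{Mi} has 37 points, and its
WLP is verified there by computer. The following one has 20 points and can be
checked by hand in every characteristic.

\begin{example}
Let $D$ be generated by $x^3y$, $x^2y^2$, $xy^3$, $y^4$ and $xy^2z$. Then
$Z=Z(D)$ is level, and with $Y$ its base we have
\[
\begin{array}{l|ccccc}
\deg & 0&1&2&3&4\\ \hline
\Delta h_Y & 1&2&3&4&4\\
\text{with $z$} & &1&2&2&1\\ \hline
\Delta h_Z & 1&3&5&6&5
\end{array}
\]
Let $A$ be any Artinian reduction of $Z$. By Proposition \ref{subset}, no quadric
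maps $A_2$ onto $A_4$. Both have dimension 5, so $A$ does not have the SLP.

For the WLP, start with the reduction by $w$, which is the monomial algebra
\eqref{iso}. For each $u\in D$ of degree at most 2 we have $yu\in D$, and each
element of $D$ of degree 4 is divisible by $y$. So multiplication by $y$ from
degree $j-1$ to degree $j$ is injective for $j\leq 3$ and surjective for
$j\geq 4$. Now for any linear form $L$ missing $Z$,
\[
\dim\,[R/(I_Z+(L,y))]_j\ \geq\ \max\{0,\ \Delta h_Z(j)-\Delta h_Z(j-1)\},
\]
with equality exactly when $\times y$ has maximal rank from degree $j-1$ to
degree $j$ on the reduction by $L$. The left side is upper semicontinuous in $L$
and is zero for $j\geq 5$. Equality holds for all $j$ when $L=w$, hence also for
general $L$. So the general Artinian reduction has the WLP. \qed
\end{example}

We have thus obtained:

\begin{proposition}[{\cite[Proposition 5.2]{Mi}}]
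The general Artinian reduction of a reduced, level set of points in $\PP^3$ can
have the WLP without having the SLP.
\end{proposition}

For the last result we place Migliore's own configuration on the grid.

\begin{proposition}[{\cite[Proposition 5.3]{Mi}}]
For each $n\geq 2$ there is a reduced, level set of points $Z\subset\PP^3$ with
$\Delta h_Z$ constant on $n$ consecutive degrees, such that in every Artinian
reduction no linear form gives a surjection from one of these degrees to the next
one among them.
\end{proposition}

\begin{proof}
Let $D$ be generated by $x^{n-1}y^{n-1}z$ and all monomials of degree $2n-1$ in
$x,y$. Then $Z=Z(D)$ is level. In degree $j$, for $n\leq j\leq 2n-1$, the set $D$
has $j+1$ elements without $z$ and $2n-j$ elements with $z$. So on this range
$\Delta h_Z(j)=2n+1$, while the $h$-vector of the base is strictly increasing.
Apply Proposition \ref{subset}.
\end{proof}

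%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Remaining questions}

In characteristic zero, the sets $Z(D)$ cannot give socle type 2 in Theorem
\ref{main}, because every monomial Artinian level algebra of type 2 in three
variables has the WLP \cite[Theorem 6.2]{BMMNZ}. Is there an equally elementary
construction of type 2 sets like those of Boij and Zanello?

The pair $(d,t)=(6,3)$ is covered neither by \cite{Mi} nor by Theorem \ref{main}.
Our argument would need all six monomials of degree 5 in $x,y$, and three
generators of degree 6, one of which involves $z$, supply at most five. Does a
different construction handle this pair?

\end{document}
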